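\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{quesE}{Question E}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\rk}{\mathrm{rk}}
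\newcommand{\flatrk}{\mathrm{flat}\text{-}\mathrm{rk}}
\newcommand{\iid}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\uE}{\underline{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The flat rank of t.d.l.c.~groups]{The flat rank of totally disconnected locally compact groups: cohomological bounds and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper compares the flat rank of a totally disconnected locally compact (t.d.l.c.) group with its rational discrete cohomological dimension. Firstly, it is shown that the former is bounded by the latter for every unimodular t.d.l.c.~group whose classifying space for proper actions is of finite type. More precisely, the rank of a flat subgroup and the dimension of its uniscalar part add up to at most the dimension of the group. Secondly, we show that equality forces a compact-by-abelian flat subgroup of top dimension and the non-vanishing of the top reduced $\ell^p$-homology for all $p>1$. Finally, we prove that neither hypothesis can be dropped. In particular, there is a compactly generated simple t.d.l.c.~group of cohomological dimension two and infinite flat rank.
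\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
The rank of a semisimple group over a non-Archimedean local field can be extended to arbitrary totally disconnected locally compact (= t.d.l.c.) groups in two ways. One is dynamical: the \emph{flat rank} $\flatrk(G)$, which comes from G.~A.~Willis's theory of the scale~\cite{wil04}. The other is homological: the \emph{rational discrete cohomological dimension} $\ccd_\Q(G)$ of I.~Castellano and Th.~Weigel~\cite{cw}. The inequality
\begin{equation}\label{eq:main}
\flatrk(G)\leq\ccd_\Q(G)
\end{equation}
is known when all compact open subgroups of $G$ have compact normaliser (cf.~\cite[Proposition~3.10(b)]{cw}). I.~Castellano, B.~Marchionna and Th.~Weigel proved it for closed Weyl-transitive automorphism groups of locally finite buildings, and asked for which t.d.l.c.~groups it is an equality (cf.~\cite[Theorem~B and Question~C]{cmw}). Earlier geometric bounds for the flat rank are due to U.~Baumgartner, B.~R\'emy and Willis~\cite{brw} for buildings, and to Baumgartner, R.~G.~M\"oller and Willis~\cite{bmw} for hyperbolic groups.

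The difficulty in~\eqref{eq:main} is the following. The rank of a flat subgroup $H\leq G$ is the rank of a free abelian \emph{quotient} $H/H(1)$ (cf.~Section~\ref{ss:flat}), and quotients may have larger cohomological dimension than the group itself. For instance, $H$ may be free. The hypothesis of~\cite{cw} avoids this by making $H(1)$ relatively compact. Our first main result makes no assumption on normalisers, transitivity or curvature. It is stated in terms of \emph{rational models}, a class of $G$-complexes which contains all models of the classifying space for proper actions $\uE G$ (cf.~Definition~\ref{def:model}).

\begin{thmA}[cf.~Corollary~\ref{cor:flat}(a)]
Let $G$ be a unimodular t.d.l.c.~group with a rational model of finite type, e.g., with a cocompact model of $\uE G$. Then every flat subgroup $H\leq G$ satisfies
\[
\rk_\Z\big(H/H(1)\big)+\ccd_\Q\big(\overline{H(1)}\big)\leq\ccd_\Q(G).
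\]
In particular, $\flatrk(G)\leq\ccd_\Q(G)$.
\end{thmA}

Thus, inside such a group, $H(1)$ cannot absorb dimension: its own dimension adds to the rank. Topologically simple t.d.l.c.~groups are unimodular, so~\eqref{eq:main} holds for all of them that have a cocompact classifying space for proper actions. The Davis realisation of a building is such a space for every closed Weyl-transitive group, and these groups are unimodular. Hence Theorem~A contains \cite[Theorem~B]{cmw}. The same bound holds for flat groups of automorphisms of $G$, inner or not (cf.~Corollary~\ref{cor:aut}).

If one replaces $\ccd_\Q(G)$ by the dimension of a model, no finiteness condition on the model is needed. Following~\cite{cmw:one}, a t.d.l.c.~group is called \emph{$\CO$-bounded} if the Haar measures of its compact open subgroups are bounded above.

\begin{thmB}[cf.~Corollary~\ref{cor:flat}(b)]
Let $G$ be a $\CO$-bounded t.d.l.c.~group and $X$ any rational model of $G$. Then every flat subgroup $H\leq G$ satisfies
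\[
\rk_\Z\big(H/H(1)\big)+\ccd_\Q\big(\overline{H(1)}\big)\leq\dim X.
\]
\end{thmB}

Both theorems follow from one statement about quasi-flats in the metric space of compact open subgroups (cf.~Theorem~\ref{thm:dim}). A flat group of rank $r$ gives a family of compact open subgroups indexed by $\Z^r$. Their fixed point sets yield a map $\R^r\to X$ at the level of chains, and the vertex stabilisers of $X$ yield a map back. The first map need not be Lipschitz. However, the bound on the Haar measures keeps the composite at bounded distance from the identity, and this suffices.

The next result concerns \cite[Question~C]{cmw}.

\begin{thmC}[cf.~Theorem~\ref{thm:eq}]
Let $G$ be a unimodular t.d.l.c.~group with a rational model $X$ of finite type, and let $d=\ccd_\Q(G)<\infty$. Then $\flatrk(G)=d$ if and only if $G$ has a closed flat subgroup $A$ such that $A(1)$ is compact and $A/A(1)\cong\Z^d$. In this case the reduced $\ell^p$-homology of $X$ in degree $d$ is non-zero for every $1<p<\infty$.
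\end{thmC}

In particular, equality forces the top $L^2$-Betti number to be positive (cf.~Corollary~\ref{cor:betti}). For semisimple groups this reflects the square-integrability of the Steinberg representation. Our cycle is modelled on the classical one, which is obtained by averaging an apartment over an Iwahori subgroup (cf.~\cite{borel}, and \cite{dym,ln} for general buildings).

Finally, \eqref{eq:main} fails for general t.d.l.c.~groups, and both hypotheses of Theorem~A are needed.

\begin{thmD}[cf.~Propositions~\ref{prop:nonuni} and~\ref{prop:simple}]
The following hold.
\begin{enumerate}
\item[(a)] For every $r\geq2$ there is a t.d.l.c.~group $G$ with a cocompact $2$-dimensional model of $\uE G$ such that $\ccd_\Q(G)=2$ and $\flatrk(G)=r$.
\item[(b)] There is a compactly generated simple (hence unimodular) t.d.l.c.~group $G$ such that $\ccd_\Q(G)=2$ and $\flatrk(G)=\infty$.
\end{enumerate}
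\end{thmD}

Theorem~C falls short of a classification of the groups for which equality holds, so it answers \cite[Question~C]{cmw} only in part. We were also unable to prove the common strengthening of Theorems~A and~B. This leaves the following.

\begin{quesE}
Does~\eqref{eq:main} hold for every $\CO$-bounded t.d.l.c.~group? In the case of equality in Theorem~C, does some open subgroup of $G$ act properly and cocompactly on a $d$-dimensional product of trees and Bruhat--Tits buildings?
\end{quesE}

\section{Preliminaries}\label{s:prel}
Throughout, $G$ is a t.d.l.c.~group, $\mu$ is a left Haar measure on $G$, and $\CO(G)$ is the set of compact open subgroups of $G$.

\subsection{Rational discrete cohomology}\label{ss:coh}
We refer to~\cite{cw} for details. A $\Q[G]$-module is \emph{discrete} if all its elements have open stabiliser. The discrete modules form an abelian category with enough injectives and enough projectives. Every permutation module with compact open stabilisers is projective. The functors $\dH^k(G,-)$ can be computed from any projective resolution of the trivial module $\Q$, and $\ccd_\Q(G)$ is the projective dimension of $\Q$. By dimension shifting, $\ccd_\Q(G)\leq n$ if and only if $\dH^{n+1}(G,-)=0$.

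\begin{fact}[{cf.~\cite[\S\S2--3]{cw}}]\label{fact:cd}
The following hold.
\begin{enumerate}
\item[(i)] $\ccd_\Q(G)=0$ if and only if $G$ is compact.
\item[(ii)] $\ccd_\Q(H)\leq\ccd_\Q(G)$ for every closed subgroup $H$ of $G$.
\item[(iii)] If $N$ is a closed normal subgroup, then $\ccd_\Q(G)\leq\ccd_\Q(N)+\ccd_\Q(G/N)$. If $N$ is compact, then $\ccd_\Q(G)=\ccd_\Q(G/N)$.
\end{enumerate}
\end{fact}

\subsection{Rational models}\label{ss:model}
By a \emph{proper $G$-complex} we mean a $G$-CW-complex $X$ with compact open cell stabilisers. An element which preserves a cell fixes it pointwise. So the fixed point set $X^V$ of a subgroup $V$ is a subcomplex, and we may orient the cells $G$-invariantly. We write $G_e$ for the stabiliser of a cell $e$, and $C_\bullet(X)$ for the cellular chain complex with rational coefficients. The \emph{vertices of $e$} are the $0$-cells of the smallest subcomplex containing $e$. There are finitely many of them.

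\begin{defi}\label{def:model}
A \emph{rational model} of $G$ is a proper $G$-complex $X$ such that $X^V$ is non-empty and $\Q$-acyclic for every $V\in\CO(G)$. It is \emph{of finite type} if there are finitely many $G$-orbits of cells in each dimension.
\end{defi}

A model of $\uE G$ is a proper $G$-complex in which these fixed point sets are contractible, and such models always exist (cf.~\cite{luck}). For example, if $G$ acts properly and cocompactly on a locally finite $\mathrm{CAT}(0)$ polyhedral complex by cellular isometries, then the barycentric subdivision is a cocompact model of $\uE G$.

A rational model $X$ is the directed union of the subcomplexes $X^V$, and so it is $\Q$-acyclic. Hence $C_\bullet(X)$ is a projective resolution of $\Q$ over every closed subgroup of $G$.

\begin{lem}\label{lem:model}
Let $X$ be a rational model of $G$.
\begin{enumerate}
\item[(i)] If $G$ is unimodular and $X$ is of finite type, then $G$ is $\CO$-bounded.
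\item[(ii)] If $\ccd_\Q(G)\leq n$, then there are $G$-maps $\theta\colon C_k(X)\to C_{k+1}(X)$, $k\geq n$, such that $\partial\theta+\theta\partial=\iid$ on $C_k(X)$ for all $k>n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every compact open subgroup fixes a vertex, and the vertex stabilisers have only finitely many different measures.

(ii) The module $C_n(X)/\partial C_{n+1}(X)$ is an $n$-th syzygy of $\Q$, and thus is projective. Hence $Z=\partial C_{n+1}(X)$ is a direct summand of $C_n(X)$. The exact complex of projectives $\cdots\to C_{n+1}(X)\to Z\to0$ has a contraction. Extend it from $Z$ to $C_n(X)$ by zero on a complement.
\end{proof}

\subsection{The scale and flat groups}\label{ss:flat}
The set $\CO(G)$ carries the metric
\[
\delta(V,W)=\log\big(|V:V\cap W|\cdot|W:V\cap W|\big),
\]
and the group $\Aut(G)$ of topological automorphisms acts on it by isometries (cf.~\cite[\S1.3]{brw}). Note that
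\begin{equation}\label{eq:index}
\delta(V,W)=2\log|V:V\cap W|+\log\big(\mu(W)/\mu(V)\big).
\end{equation}
The \emph{scale} $s(h)$ of $h\in\Aut(G)$ is the minimum of $|h(V):V\cap h(V)|$ over $V\in\CO(G)$. A subgroup $V$ attaining it is \emph{tidy} for $h$. Elements of $G$ are regarded as acting by conjugation. By \cite[Theorem~7.7]{moller}, for all $g\in G$ and $V\in\CO(G)$ one has
\begin{equation}\label{eq:moller}
s(g)=\lim_{k\to\infty}|g^kVg^{-k}:V\cap g^kVg^{-k}|^{1/k}.
\end{equation}

A subgroup $H$ of $G$ or of $\Aut(G)$ is \emph{flat} if some $U\in\CO(G)$ is tidy for all its elements. In this case
\[
H(1)=\{h\in H\mid s(h)=s(h^{-1})=1\}=\{h\in H\mid h(U)=U\}.
\]

\begin{fact}[{cf.~\cite{wil04} and \cite[\S1.3]{brw}}]\label{fact:norm}
Let $H$ be flat and let $U$ be tidy for $H$. Then $H(1)$ is normal in $H$, the quotient $H/H(1)$ is free abelian, and the function $\|hH(1)\|=\delta(U,h(U))$ extends to a norm on $\R\otimes H/H(1)$.
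\end{fact}

The \emph{flat rank} $\flatrk(G)$ is the supremum of $\rk_\Z(H/H(1))$ over all flat subgroups $H\leq G$.

\subsection{Acyclic carriers}\label{ss:carrier}
We need an equivariant form of the classical acyclic carrier lemma. Let $\Lambda$ be a t.d.l.c.~group. Let $E_\bullet$ and $F_\bullet$ be non-negatively graded chain complexes of discrete $\Q[\Lambda]$-modules, both augmented over $\Q$. Suppose that each $E_k$ has a basis which $\Lambda$ permutes with compact open stabilisers.

A \emph{carrier} assigns to every basis element $a$ a subcomplex of vector spaces $\caC(a)\subseteq F_\bullet$ whose augmented complex is exact. One requires that $\caC(\lambda a)=\lambda\caC(a)$ for $\lambda\in\Lambda$, and that $\caC(a')\subseteq\caC(a)$ whenever $a'$ occurs in $\partial a$. A linear map $E_\bullet\to F_\bullet$ is \emph{carried} by $\caC$ if it sends each $a$ into $\caC(a)$.

\begin{lem}\label{lem:carrier}
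There is an augmentation-preserving $\Lambda$-chain map $E_\bullet\to F_\bullet$ carried by $\caC$. Any two such maps are homotopic by a $\Lambda$-homotopy carried by $\caC$.
\end{lem}

\begin{proof}
One defines the map, or the homotopy, by induction on the degree and on one representative $a$ of each orbit. At each step one has to solve an equation $\partial b=y$ with $b\in\caC(a)$. Here $y$ is a cycle of the augmented complex of $\caC(a)$ which is fixed by the stabiliser $\Lambda_a$. A solution exists by exactness. Its $\Lambda_a$-orbit is finite, since $\Lambda_a$ is compact and $F_\bullet$ is discrete. The average over this orbit is a solution fixed by $\Lambda_a$, so the definition extends equivariantly.
\end{proof}

\section{Quasi-flats of compact open subgroups}\label{s:qf}
\subsection{Coordinates on a rational model}\label{ss:coord}
We give $\R^r$ the maximum norm $|\cdot|$ and its standard cubulation, with vertex set $\Z^r$. A \emph{cube} is a closed cell of this cubulation, of any dimension. A \emph{box} is a product of compact intervals with integer endpoints. For a cube $\sigma$ and an integer $c\geq0$, the closed $c$-neighbourhood $N_c(\sigma)$ is a box. Put $K_\bullet=C_\bullet(\R^r)$.

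\begin{defi}\label{def:qf}
A family $(U_x)_{x\in\Z^r}$ in $\CO(G)$ is a \emph{level quasi-flat of rank $r$} if $\inf_x\mu(U_x)>0$ and there are constants $a,b>0$ such that, for all $x,y\in\Z^r$,
\[
\delta(U_x,U_y)\leq a|x-y|\qquad\text{and}\qquad|x-y|\leq a\,\delta(U_x,U_y)+b.
\]
For a cube $\sigma$ we put $U_\sigma=\bigcap_{x\in\sigma\cap\Z^r}U_x$.
\end{defi}

For the rest of this subsection, let $G$ be $\CO$-bounded and $X$ a rational model of $G$. Let $(U_x)_{x\in\Z^r}$ be a level quasi-flat, and let $\Lambda\leq G$ be a closed subgroup which normalises every $U_x$.

\begin{lem}\label{lem:f}
There are a Lipschitz map $f\colon\CO(G)\to\R^r$, invariant under conjugation by $\Lambda$, and an integer $c\geq0$ such that $f(V)\in N_c(\sigma)$ whenever $V\supseteq U_\sigma$.
\end{lem}

\begin{proof}
We use the extension formula of E.~J.~McShane~\cite{mcshane}. For $1\leq i\leq r$ put
\[
f_i(V)=\inf_{y\in\Z^r}\big(y_i+a\,\delta(V,U_y)\big).
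\]
By Definition~\ref{def:qf}, one has $x_i-b\leq f_i(U_x)\leq x_i$. By the triangle inequality, $f_i$ is finite and $a$-Lipschitz. It is $\Lambda$-invariant because $\Lambda$ fixes each point $U_y$ of $\CO(G)$. Put $f=(f_1,\dots,f_r)$.

If $x$ is a vertex of $\sigma$, then $|U_x:U_\sigma|\leq\prod_{y\in\sigma\cap\Z^r}|U_x:U_x\cap U_y|\leq\exp(2^ra)$. So there is $m_0>0$ with $\mu(U_\sigma)\geq m_0$ for all $\sigma$. Let $m_1$ be an upper bound for $\mu$ on $\CO(G)$. For $V\supseteq U_\sigma$ one gets
\[
\delta(V,U_x)\leq\log|V:U_\sigma|+\log|U_x:U_\sigma|\leq2\log(m_1/m_0).
\]
Hence $|f(V)-x|\leq2a\log(m_1/m_0)+b$.
\end{proof}

For a cell $e$ of $X$, let $B_e$ be the smallest box which contains $f(G_v)$ for all vertices $v$ of $e$. Then $B_{\lambda e}=B_e$ for $\lambda\in\Lambda$, and $B_{e'}\subseteq B_e$ if $e'$ occurs in $\partial e$. If $U_\sigma$ fixes $e$, it fixes all vertices of $e$. So Lemma~\ref{lem:f} gives
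\begin{equation}\label{eq:box}
e\subseteq X^{U_\sigma}\ \Longrightarrow\ B_e\subseteq N_c(\sigma).
\end{equation}

\begin{lem}\label{lem:control}
Suppose that $X$ is of finite type, and let $T\colon C_k(X)\to C_l(X)$ be a $G$-map. Then there is an integer $c_T$ with the following property: if $e$ is a $k$-cell of $X^{U_\sigma}$ and $e'$ occurs in $Te$, then $B_{e'}\subseteq N_{c_T}(\sigma)$.
\end{lem}

\begin{proof}
Consider all pairs $(v,v')$ in which $v$ is a vertex of a $k$-cell $e$, and $v'$ is a vertex of a cell occurring in $Te$. They form finitely many $G$-orbits. Hence $\delta(G_v,G_{v'})$ is bounded on these pairs, and so is $|f(G_v)-f(G_{v'})|$. Now apply~\eqref{eq:box}.
\end{proof}

We also fix the following notation. Let $\sigma_0=[0,1]^r$, and let $\eps\colon K_\bullet\to\Q$ assign to a chain its coefficient at $\sigma_0$. As $K_{r+1}=0$, one has $\eps\partial=0$. For an integer $R\geq1$, let $Q_R\in K_r$ be the sum of the positively oriented $r$-cubes in $[-R,R]^r$. Then $\eps(Q_R)=1$. Moreover,
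\begin{equation}\label{eq:far}
\sigma_0\not\subseteq N_k(\tau)\quad\text{if $R>k$ and the cube $\tau$ is disjoint from $(-R,R)^r$.}
\end{equation}
This applies to all cubes occurring in $\partial Q_R$, and to all $r$-cubes not occurring in $Q_R$.

\subsection{The dimension inequality}\label{ss:dim}
In case~(a) below we use that an equivariant splitting of a resolution of finite type moves chains by a bounded amount. This principle underlies the work of S.~Gersten~\cite{gersten} and A.~Margolis~\cite{margolis} on the coarse invariance of cohomological dimension.

\begin{thm}\label{thm:dim}
Let $G$ be a $\CO$-bounded t.d.l.c.~group, $X$ a rational model of $G$ and $n\geq0$ an integer. Suppose that
\begin{enumerate}
\item[(a)] $X$ is of finite type and $\ccd_\Q(G)\leq n$; or
\item[(b)] $\dim X\leq n$.
\end{enumerate}
If a closed subgroup $\Lambda\leq G$ normalises every member of a level quasi-flat of rank $r$, then $r+\ccd_\Q(\Lambda)\leq n$.
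\end{thm}

\begin{proof}
Assume first that $r\leq n+1$, and put $m=n+1-r\geq0$. We claim that
\begin{equation}\label{eq:claim}
\dH^m(\Lambda,-)=0.
\end{equation}
This implies the theorem. Indeed, $\dH^0(\Lambda,\Q)\neq0$, so~\eqref{eq:claim} excludes $r=n+1$. It also excludes $r>n+1$, by restricting the quasi-flat to $\Z^{n+1}$. For $r\leq n$ it says that $\ccd_\Q(\Lambda)\leq n-r$.

Write $P_\bullet$ for $C_\bullet(X)$ regarded as a projective resolution of $\Q$ over $\Lambda$. Let $\Lambda$ act on $K_\bullet\otimes P_\bullet$ through the second factor. It permutes the basis elements $\sigma\otimes e$ with compact open stabilisers.

\smallskip
\noindent\textbf{Step 1: two chain maps.} The subcomplex $X^{U_\sigma}$ is $\Q$-acyclic and $\Lambda$-invariant, and it contains $X^{U_\tau}$ for every face $\tau$ of $\sigma$. By Lemma~\ref{lem:carrier} there is an augmentation-preserving $\Lambda$-chain map
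\[
\alpha\colon K_\bullet\otimes P_\bullet\to C_\bullet(X)\quad\text{with}\quad\alpha(\sigma\otimes P_\bullet)\subseteq C_\bullet(X^{U_\sigma}).
\]
For every box $B$, the augmented complex of $C_\bullet(B)\otimes P_\bullet$ is exact. Thus $e\mapsto C_\bullet(B_e)\otimes P_\bullet$ is a carrier, and there is an augmentation-preserving $\Lambda$-chain map
\[
\beta\colon C_\bullet(X)\to K_\bullet\otimes P_\bullet\quad\text{with}\quad\beta(e)\in C_\bullet(B_e)\otimes P_\bullet.
\]
By~\eqref{eq:box}, both $\beta\alpha$ and the identity are carried by $\sigma\otimes e\mapsto C_\bullet(N_c(\sigma))\otimes P_\bullet$. Hence there is a $\Lambda$-homotopy $D$ such that
\begin{equation}\label{eq:D}
\iid-\beta\alpha=\partial D+D\partial,\qquad D(\sigma\otimes P_\bullet)\subseteq C_\bullet(N_c(\sigma))\otimes P_\bullet.
\end{equation}

\smallskip
\noindent\textbf{Step 2: a bounded contraction in degree $n+1$.} We define a $\Lambda$-map $D'$ on the chains of $K_\bullet\otimes P_\bullet$ of degrees $n$ and $n+1$. In case~(a), take $\theta$ from Lemma~\ref{lem:model}(ii) and put $D'=D+\beta\theta\alpha$. In case~(b), put $D'=D$, and note that $\alpha$ vanishes in degree $n+1$. In both cases~\eqref{eq:D} yields
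\begin{equation}\label{eq:contr}
\iid=\partial D'+D'\partial\quad\text{on }(K_\bullet\otimes P_\bullet)_{n+1}.
\end{equation}
By~\eqref{eq:D}, and by Lemma~\ref{lem:control} in case~(a), there is an integer $c'$ such that
\begin{equation}\label{eq:D'}
D'(\sigma\otimes u)\in C_\bullet(N_{c'}(\sigma))\otimes P_\bullet
\end{equation}
whenever $\sigma\otimes u$ has degree $n$ or $n+1$.

\smallskip
\noindent\textbf{Step 3: removing the Euclidean factor.} Let $\rho=\eps\otimes\iid\colon K_\bullet\otimes P_\bullet\to P_\bullet$. Since $\eps\partial=0$, one has $\rho\partial=(-1)^r\partial\rho$. Fix $R>c'$ and, for $u\in P_{m-1}$ or $u\in P_m$, put
\[
\eta(u)=(-1)^r\rho D'(Q_R\otimes u).
\]
This is a $\Lambda$-map which raises degrees by one. Let $u\in P_m$. By~\eqref{eq:far} and~\eqref{eq:D'}, one has $\rho D'(\partial Q_R\otimes u)=0$. Applying~\eqref{eq:contr} to $Q_R\otimes u$, one obtains
\begin{align*}
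u=\rho(Q_R\otimes u)&=\rho\partial D'(Q_R\otimes u)+\rho D'(\partial Q_R\otimes u)+(-1)^r\rho D'(Q_R\otimes\partial u)\\
&=\partial\eta(u)+\eta(\partial u).
\end{align*}
Let $M$ be a discrete $\Q[\Lambda]$-module and $\varphi\colon P_m\to M$ a cocycle. Then $\varphi=(\varphi\eta)\partial$, so $\varphi$ is a coboundary. (For $m=0$ this means $\varphi=0$.) This proves~\eqref{eq:claim}.
\end{proof}

\subsection{Consequences for the flat rank}\label{ss:cons}
Let $G$ be $\CO$-bounded. Then every automorphism of $G$ preserves $\mu$, since it preserves the positive real number $\sup_{V\in\CO(G)}\mu(V)$.

Let $H$ be a flat subgroup of $G$ or of $\Aut(G)$, and let $U$ be tidy for $H$. Identify a subgroup of $H/H(1)$ of finite rank $r$ with $\Z^r$. For $x\in\Z^r$ choose a representative $h_x\in H$, and put
\begin{equation}\label{eq:Ux}
U_x=h_x(U).
\end{equation}
This subgroup does not depend on the choice of $h_x$. One has $\mu(U_x)=\mu(U)$ and $\delta(U_x,U_y)=\|x-y\|$. By Fact~\ref{fact:norm}, the family $(U_x)_{x\in\Z^r}$ is a level quasi-flat of rank $r$.

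\begin{cor}\label{cor:flat}
Let $G$ be a t.d.l.c.~group with a rational model $X$, and let $H\leq G$ be flat.
\begin{enumerate}
\item[(a)] If $G$ is unimodular and $X$ is of finite type, then
\[
\rk_\Z(H/H(1))+\ccd_\Q(\overline{H(1)})\leq\ccd_\Q(G).
\]
\item[(b)] If $G$ is $\CO$-bounded, then $\rk_\Z(H/H(1))+\ccd_\Q(\overline{H(1)})\leq\dim X$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:model}(i), $G$ is $\CO$-bounded in both cases. We may assume that the right-hand side is finite. As $H(1)$ is normal in $H$, it normalises all the subgroups~\eqref{eq:Ux}. Their normalisers are closed, so $\overline{H(1)}$ normalises them too. Apply Theorem~\ref{thm:dim} for every finite $r\leq\rk_\Z(H/H(1))$.
\end{proof}

\begin{rem}
Let $G=\SL_{r+1}(\Q_p)\times\Z^k$, and let $H$ be the product of the diagonal subgroup and $\Z^k$. Then Corollary~\ref{cor:flat}(a) reads $r+k\leq r+k$. So it is sharp for all values of the two summands.
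\end{rem}

\begin{cor}\label{cor:aut}
Let $G$ be a unimodular t.d.l.c.~group with a rational model of finite type.
\begin{enumerate}
\item[(i)] Every flat subgroup $H\leq\Aut(G)$ satisfies $\rk_\Z(H/H(1))\leq\ccd_\Q(G)$.
\item[(ii)] Let $N$ be a closed normal subgroup of $G$ which normalises some compact open subgroup, e.g., the centre or a finitely generated discrete normal subgroup. Then $\flatrk(G)+\ccd_\Q(N)\leq\ccd_\Q(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Theorem~\ref{thm:dim}(a) to the family~\eqref{eq:Ux}, with $\Lambda=1$.

(ii) Suppose that $N$ normalises $V\in\CO(G)$. Being normal, $N$ normalises every conjugate of $V$. For a flat subgroup $H\leq G$, put $V_x=h_xVh_x^{-1}$. Then $\mu(V_x)=\mu(V)$ and $\delta(V_x,U_x)=\delta(V,U)$, so $(V_x)_{x\in\Z^r}$ is a level quasi-flat. Apply Theorem~\ref{thm:dim}(a) with $\Lambda=N$. The two examples given have open centraliser.
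\end{proof}

\section{The case of equality}\label{s:eq}
\subsection{Infinite chains}\label{ss:lp}
Let $X$ be a proper $G$-complex of finite type. An \emph{infinite $k$-chain} is a real-valued function on the set of $k$-cells, and $\ell^p_k(X)$ is the Banach space of $p$-summable infinite $k$-chains.

Consider the matrix of a $G$-map $T\colon C_k(X)\to C_l(X)$. Since there are finitely many orbits of $k$-cells, its entries are bounded and each column has boundedly many non-zero entries. The same holds for the rows. Indeed, if $e''$ occurs in $Te$, then the elements $g\in G$ sending $e''$ to a given cell produce at most $|G_{e''}:G_{e''}\cap G_e|$ different cells $ge$.

Consequently, $T$ extends to infinite chains and commutes with pointwise finite sums. It also defines a bounded operator $\ell^p_k(X)\to\ell^p_l(X)$. In particular, one has the \emph{reduced $\ell^p$-homology}
\[
\overline{\mathrm H}{}^{(p)}_k(X)=\ker\big(\partial\colon\ell^p_k(X)\to\ell^p_{k-1}(X)\big)\big/\,\overline{\partial\,\ell^p_{k+1}(X)}.
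\]

\subsection{The cycle of a top-dimensional flat}\label{ss:cycle}
\begin{thm}\label{thm:eq}
Let $G$ be a unimodular t.d.l.c.~group with a rational model $X$ of finite type, and let $d=\ccd_\Q(G)<\infty$. Let $H\leq G$ be flat with $H/H(1)\cong\Z^d$. Then the following hold:
\begin{enumerate}
\item[(i)] the closure $A$ of $H$ is flat, $A(1)$ is compact and $A/A(1)\cong\Z^d$;
\item[(ii)] $\overline{\mathrm H}{}^{(p)}_d(X)\neq0$ for every $1<p<\infty$.
\end{enumerate}
\end{thm}

Together with Corollary~\ref{cor:flat}(a), this gives Theorem~C.

\begin{proof}
(i) Let $U$ be tidy for $H$ and put $\Lambda=\overline{H(1)}$. By Corollary~\ref{cor:flat}(a) and Fact~\ref{fact:cd}(i), $\Lambda$ is compact. It is normalised by $H$, and it normalises $U$. Hence $H\Lambda$ is a subgroup, $H\cap\Lambda=H(1)$, and $H\Lambda$ meets the open subgroup $N_G(U)$ in $\Lambda$. It follows that $H\Lambda$ is locally compact, and thus closed. So $A=H\Lambda$ and $A/\Lambda\cong\Z^d$.

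Let $g=h\lambda$ with $h\in H$ and $\lambda\in\Lambda$. Then $g^kUg^{-k}=h^kUh^{-k}$ for all $k$, so $s(g)=s(h)$ by~\eqref{eq:moller}. Therefore $U$ is tidy for $A$, and $A(1)=\Lambda$.

(ii) We use the notation of Section~\ref{ss:coord} for the level quasi-flat~\eqref{eq:Ux}, with $r=d$. Take $\theta$ from Lemma~\ref{lem:model}(ii) with $n=d$, and put $\pi=\iid-\partial\theta$ on $C_d(X)$. Since $\partial\theta\partial=\partial$ on $C_{d+1}(X)$, one has
\begin{equation}\label{eq:pi}
\pi\partial=0,\qquad\partial\pi=\partial,\qquad\pi^2=\pi.
\end{equation}
It suffices to find a non-zero $w\in\ell^p_d(X)$ with $\partial w=0$ and $\pi w=w$. Indeed, the bounded operator $\pi$ vanishes on $\overline{\partial\,\ell^p_{d+1}(X)}$, so such a cycle has non-zero reduced class.

\smallskip
\noindent\textbf{Step 1: an infinite cycle.} The group $A$ acts on $\R^d$ by integer translations, with cell stabilisers $\Lambda$. One has $gU_\sigma g^{-1}=U_{g\sigma}$ for $g\in A$. By Lemma~\ref{lem:carrier} there is an augmentation-preserving $A$-chain map $\alpha_0\colon K_\bullet\to C_\bullet(X)$ with $\alpha_0(\sigma)\in C_\bullet(X^{U_\sigma})$. Put
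\[
z=\sum_\sigma\pi\alpha_0(\sigma),
\]
where $\sigma$ runs over all positively oriented $d$-cubes. By Lemma~\ref{lem:control},
\begin{equation}\label{eq:supp}
e\text{ occurs in }\pi\alpha_0(\sigma)\ \Longrightarrow\ B_e\subseteq N_{c_\pi}(\sigma).
\end{equation}
So the sum is pointwise finite, and $\pi z=z$ by~\eqref{eq:pi}. Moreover, $\partial z=\sum_\sigma\alpha_0(\partial\sigma)$. By~\eqref{eq:box}, a given cell occurs in $\alpha_0(\tau)$ for only finitely many $(d-1)$-cubes $\tau$. Each $\tau$ occurs in exactly two of the chains $\partial\sigma$, with opposite signs. Hence $\partial z=0$.

\smallskip
\noindent\textbf{Step 2: the cycle $z$ is non-zero.} Apply Lemma~\ref{lem:carrier} to the trivial group. One gets an augmentation-preserving chain map $\beta_0\colon C_\bullet(X)\to K_\bullet$ with $\beta_0(e)\in C_\bullet(B_e)$. By~\eqref{eq:box}, one also gets a homotopy $D_0$ with
\[
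\iid-\beta_0\alpha_0=\partial D_0+D_0\partial,\qquad D_0(\sigma)\in C_\bullet(N_c(\sigma)).
\]
Fix $R>\max\{c,c_\pi\}$. Since $\eps\partial=0$, one has $\eps\beta_0\pi=\eps\beta_0$. Then~\eqref{eq:far} gives
\[
\eps\beta_0\big(\pi\alpha_0(Q_R)\big)=\eps(Q_R)-\eps D_0(\partial Q_R)=1.
\]
Therefore some cell $e_0$ with $\sigma_0\subseteq B_{e_0}$ occurs in $\pi\alpha_0(Q_R)$. By~\eqref{eq:far} and~\eqref{eq:supp}, it does not occur in $\pi\alpha_0(\sigma)$ for any $d$-cube $\sigma$ not occurring in $Q_R$. Thus $z(e_0)\neq0$.

\smallskip
\noindent\textbf{Step 3: averaging.} Let $V=G_{e_0}$. Let $\av$ be the operator which averages an infinite chain over $V$ with respect to the Haar probability measure. All $V$-orbits of cells are finite, so $\av$ is well defined. It commutes with $\partial$, with $\pi$ and with pointwise finite sums. Hence $w=\av(z)$ satisfies
\[
\partial w=0,\qquad\pi w=w,\qquad w(e_0)=z(e_0)\neq0.
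\]
It remains to show that $w$ is $p$-summable. Write $\pi\alpha_0(\sigma_0)=\sum_{j=1}^kq_je_j$, with $q_j\in\Q$ and cells $e_j$. By equivariance,
\[
w=\sum_{x\in\Z^d}\sum_{j=1}^kq_j\,\av(h_xe_j).
\]
The chain $\av(h_xe_j)$ is the uniform probability distribution on an orbit with $\nu_{x,j}=|V:V\cap W_{x,j}|$ elements, where $W_{x,j}=h_xG_{e_j}h_x^{-1}$. So its $\ell^p$-norm is $\nu_{x,j}^{1/p-1}$. By the triangle inequality,
\[
\delta(V,W_{x,j})\geq\|x\|-\delta(V,U)-\delta(G_{e_j},U).
\]
By unimodularity, $\mu(W_{x,j})=\mu(G_{e_j})$. Thus~\eqref{eq:index} provides $\kappa>0$ such that $\nu_{x,j}\geq\kappa\exp(\|x\|/2)$ for all $x$ and $j$. Since $\|\cdot\|$ is a norm on $\R^d$ and $p>1$, one concludes that
\[
\|w\|_p\leq\kappa^{1/p-1}\sum_{j=1}^k|q_j|\sum_{x\in\Z^d}\exp\Big(-\frac{p-1}{2p}\,\|x\|\Big)<\infty.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:betti}
Let $G$ be a second countable unimodular t.d.l.c.~group with a cocompact model $X$ of $\uE G$. Suppose that $\flatrk(G)=\ccd_\Q(G)=d\geq1$. Then the $d$-th $L^2$-Betti numbers of $G$ and of all its lattices are positive. In particular, $G$ is not amenable.
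\end{cor}

\begin{proof}
The $d$-th $L^2$-Betti number of $G$ is the von Neumann dimension of the reduced $\ell^2$-cohomology of $X$ in degree $d$ (cf.~\cite{sauer}). By the Hodge decomposition this Hilbert space is isomorphic to $\overline{\mathrm H}{}^{(2)}_d(X)$. It is non-zero by Theorem~\ref{thm:eq}, so its dimension is positive. By~\cite{kpv}, the $L^2$-Betti numbers of a lattice are those of $G$ multiplied by the covolume, and an amenable unimodular group has vanishing $L^2$-Betti numbers in all positive degrees.
\end{proof}

\section{Groups of dimension two and large flat rank}\label{s:ex}
In this section $\K=\F_2(\!(t)\!)$ and $\fro=\F_2[\![t]\!]$.

\subsection{Non-unimodular groups}\label{ss:nonuni}
Let $r\geq2$, and let $F$ be the free group on $a_1,\dots,a_{r-1}$. Let $\langle b\rangle\times F\cong\Z\times F$ act on $\K^r$ as follows: $b$ multiplies all coordinates by $t$, and $a_i$ multiplies only the $i$-th coordinate by $t$. Put
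\[
G_r=\K^r\rtimes(\langle b\rangle\times F).
\]

\begin{prop}\label{prop:nonuni}
The group $G_r$ has a cocompact $2$-dimensional model of $\uE G_r$. Moreover, $\ccd_\Q(G_r)=2$ and $\flatrk(G_r)=r$.
\end{prop}

\begin{proof}
Each $g\in G_r$ acts on the open subgroup $\K^r$ by a matrix $\mathrm{diag}(t^{n_1},\dots,t^{n_r})$. The map $g\mapsto(n_1,\dots,n_r)$ is an epimorphism $\nu\colon G_r\to\Z^r$. By~\eqref{eq:moller}, the subgroup $\fro^r$ is tidy for every element. So every subgroup $H$ is flat, with $H(1)=H\cap\ker\nu$. Hence $\flatrk(G_r)=r$.

Let $B=\K^r\rtimes\langle b\rangle$, so that $G_r=B\rtimes F$. Let $T$ be the tree whose vertices are the cosets of the subgroups $t^k\fro^r$, $k\in\Z$, in which $u+t^k\fro^r$ is joined to $u+t^{k+1}\fro^r$. The group $B$ acts on $T$ cocompactly, without inversions and with compact open stabilisers. So $T$ is a model of $\uE B$. By its universal property, there are cellular maps $\varphi_i\colon T\to T$ with $\varphi_i(gy)=(a_i^{-1}ga_i)\varphi_i(y)$ for $g\in B$ and $y\in T$.

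Let $Y=G_r\times_BT$, a disjoint union of copies of $T$ indexed by $F$. The formula $\Phi_i[g,y]=[ga_i,\varphi_i(y)]$ defines a cellular $G_r$-map $Y\to Y$. For each $i$, attach a copy of $Y\times[0,1]$ to $Y$, by the identity at one end and by $\Phi_i$ at the other. The result is a cocompact $2$-dimensional proper $G_r$-complex $X$, which is a tree of spaces over the Cayley tree of $F$.

A compact subgroup $V$ lies in the normal subgroup $B$. So it preserves each copy of $T$ and fixes a non-empty subtree in it. Therefore $X^V$ is a tree of contractible spaces, and is contractible. Thus $X$ is a model of $\uE G_r$, and $\ccd_\Q(G_r)\leq2$. Equality holds because $\langle b,a_1\rangle\cong\Z^2$ is a discrete subgroup.
\end{proof}

\subsection{A simple group}\label{ss:simple}
We use the universal groups of S.~M.~Smith~\cite{smith}. The following is a special case of his results.

\begin{fact}[{cf.~\cite[Theorem~1]{smith}}]\label{fact:smith}
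Let $\Omega$ be an infinite set. Let $M\leq\Sym(\Omega)$ be closed and compactly generated, with finitely many orbits. Suppose that the point stabilisers are compact and generate $M$. Let $T$ be the $(|\Omega|,3)$-biregular tree. Then $\Aut(T)$ has a closed subgroup $\mathcal U(M,\Sym(3))$ which is locally compact, compactly generated and simple, and in which the stabiliser of a vertex of infinite valency induces $M$ on the set of its neighbours.
\end{fact}

Let $N$ be the group of sequences in $(\K^2)^\Z$ with almost all terms in $\fro^2$. It is topologised so that the compact group $U=(\fro^2)^\Z$ is open. Consider the following four involutions of $N$:
\begin{itemize}
\item $\tau_1$ and $\tau_2$ act on the $0$-th term by $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(t^{-1}v,tu)$, respectively, and fix the other terms;
\item $\tau_3$ and $\tau_4$ permute the terms by $i\mapsto-i$ and $i\mapsto1-i$, respectively.
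\end{itemize}
They define an action of the discrete group $\Phi=\langle\tau_1\rangle\ast\dots\ast\langle\tau_4\rangle$ on $N$. Put $M=N\rtimes\Phi$.

\begin{lem}\label{lem:M}
The group $M$ satisfies $\ccd_\Q(M)=2$ and $\flatrk(M)=\infty$. It is topologically isomorphic to a permutation group as in Fact~\ref{fact:smith}.
\end{lem}

\begin{proof}
The element $g_i=(\tau_4\tau_3)^i\tau_1\tau_2(\tau_4\tau_3)^{-i}$ acts by $\mathrm{diag}(t,t^{-1})$ on the $i$-th term, and trivially on the others. By~\eqref{eq:moller}, $U$ is tidy for $H=\langle g_1,\dots,g_r\rangle$, and $H/H(1)\cong\Z^r$. So $\flatrk(M)=\infty$.

The group $N$ is the union of an increasing sequence of compact open subgroups. It acts with compact open stabilisers on the tree of their cosets, so $\ccd_\Q(N)\leq1$. As $\Phi$ is virtually free, Fact~\ref{fact:cd}(iii) gives $\ccd_\Q(M)\leq2$. Conversely, embed $\F_2[t,t^{-1}]$ in the $0$-th term of $N$ by $q\mapsto(q(t),q(t^{-1}))$. The image and $g_0$ generate a discrete copy of the lamplighter group $C_2\wr\Z$. This group is finitely generated and not virtually free, so its rational cohomological dimension is at least $2$ by \cite[Corollary~1.2]{dun}. Thus $\ccd_\Q(M)=2$.

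Put $V_0=U$ and $V_j=(U\cap\tau_jU\tau_j)\langle\tau_j\rangle$ for $1\leq j\leq4$. These are compact open subgroups. The $\Phi$-conjugates of $U$ generate $N$ and have trivial intersection. Hence $V_0,\dots,V_4$ generate $M$, and $M$ acts faithfully on $\Omega=\bigsqcup_jM/V_j$. As the point stabilisers are compact and open, the map $M\to\Sym(\Omega)$ is a topological isomorphism onto a closed subgroup.
\end{proof}

\begin{prop}\label{prop:simple}
The compactly generated simple t.d.l.c.~group $G=\mathcal U(M,\Sym(3))$ satisfies $\ccd_\Q(G)=2$ and $\flatrk(G)=\infty$.
\end{prop}

\begin{proof}
The point stabilisers of $M$ have finite orbits on $\Omega$. By induction on the distance, the stabiliser in $G$ of an edge of $T$ has finite orbits on the vertices. So edge stabilisers are compact and open, and so are the stabilisers of the trivalent vertices. For a vertex $v$ of infinite valency, the action on the neighbours is a continuous epimorphism $\psi\colon G_v\to M$. The preimages of the point stabilisers are edge stabilisers. Hence $\psi$ is open and has compact kernel.

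By Fact~\ref{fact:cd}, one has $\ccd_\Q(G)\geq\ccd_\Q(G_v)=2$. Now consider the exact sequence
\[
0\to C_1(T)\to C_0(T)\to\Q\to0.
\]
The module $C_1(T)$ is projective. The module $C_0(T)$ is a direct sum of modules induced from the trivial modules of the open vertex stabilisers, so its projective dimension is at most $2$. Hence $\ccd_\Q(G)=2$.

Finally, apply~\eqref{eq:moller} to the compact open subgroup $\psi^{-1}(U)$. It shows that the scale of $g\in G_v$ in $G$ equals the scale of $\psi(g)$ in $M$. Therefore $\psi^{-1}(U)$ is tidy for $\psi^{-1}(\langle g_1,\dots,g_r\rangle)$, and this is a flat subgroup of $G$ of rank $r$. As $r$ is arbitrary, $\flatrk(G)=\infty$.
\end{proof}

\end{document}
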